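# Three-body recombination near a narrow Feshbach resonance beyond the two-step approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the three-body recombination rate $L_3$ of a dilute two-component Fermi gas near a narrow $s$ wave Feshbach resonance, for any ratio of the resonance width to the temperature. The two-step formula in current use is the zero-width limit of our result. We obtain the full line shape, with no additional three-body parameter, as a convergent series with an explicit error bound, and give the leading correction in closed form. With the resonance at threshold we solve the low-temperature limit exactly: the $T^{-3/2}$ divergence of the two-step rate turns into a $T^{0.166}$ decrease, whose coefficient we determine. For $^6$Li at 543.3 G, the rate at threshold falls below the two-step value by 16% at 4.2 $\mu$K and by more than a third at 0.56 $\mu$K.

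---

Three-body recombination is traditionally divided into a direct process and an indirect one, in which a metastable pair forms first and is later stabilized by a third atom. The division assumes that the pair outlives the second collision. If it does not, the pair can dissociate and re-form with a different partner, and the amplitudes for the different histories interfere. A narrow Feshbach resonance is a natural place to study this, because the lifetime of the pair is long and tunable.

Cold-atom losses near such resonances are usually analyzed with two-step models [1–5]. For a two-component Fermi gas, Li, Liu, Luo, and Gao [1] obtained from rate equations (see also Ref. [2])

$$L_3=3K(\sqrt2\lambda_T)^3e^{-\epsilon_r/k_BT}.\tag{1}$$

Here $\epsilon_r>0$ is the resonance energy, $\lambda_T=(2\pi\hbar^2/mk_BT)^{1/2}$, and $K$ is an atom-molecule relaxation rate constant, for which they gave a van der Waals temperature dependence. Recent models of this kind keep a finite width but include quantum statistics only phenomenologically [6]. Full three-body treatments of narrow resonances have addressed zero-energy recombination and the relaxation of bound dimers [7–11], as well as virial coefficients [12]. Leyronas and Werner recently obtained the thermal loss rate of fermions at a broad resonance, up to an undetermined three-body parameter [13]. To our knowledge, no theory connects that regime to Eq. (1).

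In this Letter, we solve this problem within the two-channel model. We show that

$$L_3=3K(\sqrt2\lambda_T)^3F(x,\eta),\qquad x=\frac{\epsilon_r}{k_BT},\qquad \eta=\sqrt{\frac{T_*}{T}},\tag{2}$$

where $k_BT_*=\hbar^2/mR_*^2$ and $R_*$ is the length that characterizes the resonance width [7]. We determine the universal function $F$ for all $x$ and $\eta$, Eqs. (7)–(9). We then find its small-$\eta$ form, Eq. (11), and its large-$\eta$ form at threshold, Eq. (26).

*Model:* Fermionic atoms $a$ and $b$, each of mass $m$ and density $n$, couple to a closed-channel molecule $d$. With $\hbar=m=1$ and $\gamma=1/R_*$,

$$H=H_{\rm kin}+\int d^3r\left[\epsilon_0d^\dagger d+\sqrt{4\pi\gamma}\,(d^\dagger ba+{\rm h.c.})\right].\tag{3}$$

The bare energy $\epsilon_0$ is renormalized to $\epsilon_r$. Following Levinsen and Petrov [10], we describe decay into deep dimers by the term $-\frac i2K\int d^3r\,d^\dagger d\,(a^\dagger a+b^\dagger b)$, taken to first order. Thus $K$ is the zero-energy relaxation constant of a bare molecule.

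The model applies when $\lambda_T$, $R_*$, and $|\epsilon_r|^{-1/2}$ greatly exceed $r_0$, the largest of the van der Waals length and the background atom-atom and atom-molecule scattering lengths. The ratio $\lambda_T/R_*$ is arbitrary. Below, "exact" refers to this model in the low-density limit.

The rate of $aab$ events per volume is $K\langle d^\dagger a^\dagger ad\rangle$. At lowest order in the fugacity $n\lambda_T^3$, only three-body states contribute, so that

$$\langle d^\dagger a^\dagger ad\rangle=(n\lambda_T^3)^3\,3^{3/2}\lambda_T^{-3}\langle0|e^{-\beta H}|0\rangle .$$

Here $\beta=1/k_BT$, the factor $3^{3/2}\lambda_T^{-3}$ comes from the center of mass, and $|0\rangle$ describes an atom and a molecule at zero separation. An $aab$ event removes two $a$ atoms and an $abb$ event removes one. Hence $dn/dt=-L_3n^3$, with $L_3$ given by Eq. (2) and

$$F=(3\pi\beta)^{3/2}\langle0|e^{-\beta H}|0\rangle .\tag{4}$$

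For $\gamma\to0$ this gives $F=e^{-x}$, which is Eq. (1). For $\epsilon_r<0$, the average includes weakly bound dimers in chemical equilibrium. Then $n$ is the free-atom density, and $L_3n^3$ is the total loss rate per species.

*Theory:* The Laplace transform of $\langle0|e^{-\beta H}|0\rangle$ is $G(z)=\int\phi(p)\,d^3p/(2\pi)^3$, where $\phi$ is the atom-molecule component of $(H+z)^{-1}|0\rangle$. Eliminating the three-atom component gives the Skorniakov–Ter-Martirosian equation [10,14]

$$\frac{\phi(p)}{\tilde D(z+3p^2/4)}+4\pi\gamma\int\frac{d^3q}{(2\pi)^3}\frac{\phi(q)}{z+p^2+q^2+\mathbf p\cdot\mathbf q}=1,\tag{5}$$

with $\tilde D(z)=1/(z+\epsilon_r+\gamma\sqrt z)$. The term $\gamma\sqrt z$ gives the molecule its width. The integral describes the exchange of the $b$ atom between the two identical fermions.

The inverse transform $D(t)$ of $\tilde D$ is the expectation of $e^{-tH}$ for one molecule at rest. The two-body spectrum lies above $\min(0,\epsilon_r)$, so $0<D(t)\le e^{t\max(0,-\epsilon_r)}$. Measuring $t$ in units of $\beta$, partial fractions in $\sqrt z$ give

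$$D(t)=\frac{r_+E(r_+\sqrt t)-r_-E(r_-\sqrt t)}{r_+-r_-},\tag{6}$$

where $E(r)=e^{r^2}{\rm erfc}\,r$ and $r_\pm=\eta/2\pm(\eta^2/4-x)^{1/2}$.

We iterate Eq. (5) in the exchange term and return to imaginary time, as in the diagrammatic virial expansion [15]. Each $\tilde D$ becomes $D(t)e^{-3tp^2/4}$, and each exchange denominator becomes $e^{-\tau(p^2+q^2+\mathbf p\cdot\mathbf q)}$. All momentum integrals are then Gaussian, and we obtain $F=\sum_{k\ge0}(-1)^kF_k$ with

$$F_k=\Big(\frac{\eta}{2\sqrt\pi}\Big)^k\int\prod_{j=0}^k dt_j\,D(t_j)\prod_{j=1}^k d\tau_j\;\frac{\delta(1-\sum t_j-\sum\tau_j)}{(\frac43\det Q)^{3/2}}.\tag{7}$$

All times are positive. The symmetric tridiagonal matrix $Q$ has entries $Q_{jj}=\frac34t_j+\tau_j+\tau_{j+1}$ and $Q_{j-1,j}=\tau_j/2$, with $\tau_0=\tau_{k+1}=0$. In particular,

$$F_0=D(1),\qquad F_1=\frac{\eta}{2\sqrt\pi}\int_{t_0+t_1<1}\frac{D(t_0)D(t_1)\,dt_0\,dt_1}{(1-t_0-t_1+\frac34t_0t_1)^{3/2}}.\tag{8}$$

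The term $F_0$ is the thermally averaged Breit-Wigner line of a finite-width two-step model. The other terms are absent from such a model. We show after Eq. (20) that

$$0\le F_k\le e^{\max(0,-x)}\,\frac{(1.21\,\eta)^k}{\Gamma[(k-1)/2]},\qquad k\ge2.\tag{9}$$

The series therefore converges absolutely at every detuning, width, and temperature. This also justifies the term-by-term inversion.

We next extract the first order in $\eta$ for $x\ge0$. The inverse transform of $\sqrt z/(z+x)$ is

$$\sigma(t)=\frac{1-2xtJ(xt)}{\sqrt{\pi t}},\qquad J(x)=\int_0^1dy\,e^{-x(1-y^2)}.$$

Since $1-y^2\ge1-y$, we have $0\le xJ(x)\le1$ and hence $|\sigma(t)|\le(\pi t)^{-1/2}$. The Dyson equation is $D=e^{-xt}-\eta\,\sigma*D$, where $*$ denotes convolution. It gives $|D-e^{-xt}|\le2\eta\sqrt{t/\pi}$. One iteration gives

$$F_0=e^{-x}-\frac{\eta}{\sqrt\pi}\left[1+(1-2x)J(x)\right],$$

with an error of at most $\eta^2$.

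In $F_1$ we may replace $D(t)$ by $e^{-xt}$, with an error $O(\eta^2)$. Integrating at fixed $u=t_0+t_1$ leaves

$$F_1=\frac{\eta}{2\sqrt\pi}\int_0^1\frac{u\,e^{-xu}\,du}{\sqrt{1-u}\,(1-u/4)(1-3u/4)}+O(\eta^2).\tag{10}$$

Setting $u=1-y^2$ and using Eq. (9), we obtain, uniformly in $x\ge0$,

$$F(x,\eta)=e^{-x}-\eta\,\Phi(x)+O(\eta^2),\tag{11}$$

$$\Phi(x)=\frac1{\sqrt\pi}\left\{1+\int_0^1dy\,e^{-x(1-y^2)}\left[1-2x+\frac8{1+3y^2}-\frac8{3+y^2}\right]\right\}.\tag{12}$$

At threshold, $\Phi(0)=(2/\sqrt\pi)(1+2\pi/3\sqrt3)=2.493$. Exchange supplies 55% of this value, so a model that keeps only the width misses more than half of the leading correction.

Exchange also changes the form of the wing. For large $x$, expansion about $y=1$ shows that the first-order terms of $F_0$ and $F_1$ are $\eta/2\sqrt\pi$ times

$$x^{-2}+3x^{-3}+\tfrac{45}4x^{-4}+\dots\quad\text{and}\quad x^{-2}+3x^{-3}+\tfrac{81}8x^{-4}+\dots,$$

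respectively. The Lorentzian tail cancels. At first order in $1/R_*$, what remains is

$$L_3\simeq\frac{27\pi}{2}\,\frac{K\hbar^4(k_BT)^2}{m^2R_*\epsilon_r^4}.\tag{13}$$

A separate calculation checks this result and covers a gas without dimers at $x<0$. To lowest order, three free atoms reach $|0\rangle$ with amplitude $\sqrt{4\pi\eta}\,[(k_1^2-x)^{-1}-(k_2^2-x)^{-1}]$, where $\mathbf k_{1,2}$ are the two $ab$ relative momenta. Their contribution to $F$ is half the thermal mean square of this amplitude, divided by $(4\pi)^{3/2}$. Using $\langle e^{-t_0k_1^2-t_1k_2^2}\rangle=(1+t_0+t_1+\frac34t_0t_1)^{-3/2}$, we find

$$F_{\rm free}=\frac{3\eta}{2\sqrt\pi}\int_0^\infty\frac{u^3e^{-|x|u}\,du}{(1+u)^{3/2}(4+u)(4+3u)}.\tag{14}$$

This reproduces Eq. (13) for $|x|\gg1$. It counts recombination into deep dimers only.

*Theory at threshold:* We now set $\epsilon_r=0$ and use the variable of Ref. [8], $p=2\sqrt{z/3}\,\sinh\xi$. Define $\zeta=\sqrt zR_*$ and the odd function $f=z\phi\sinh\xi\cosh\xi$. After the angular integration, Eq. (5) becomes

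$$\mathcal Lf:=(V+\hat\Lambda)f=S,\qquad G=N\gamma\int_0^\infty Sf\,d\xi,\tag{15}$$

with $V=\zeta\cosh\xi$, $S=\zeta\sinh\xi$, and $N=4/(3\sqrt3\pi^2)$. The operator $\hat\Lambda-1$ is convolution with $\frac{2}{\sqrt3\pi}\ln\frac{2\cosh\xi+1}{2\cosh\xi-1}$. For $|{\rm Re}\,\nu|<1$, $\hat\Lambda$ multiplies $e^{\nu\xi}$ by

$$\Lambda(\nu)=1+\frac4{\sqrt3}\,\frac{\sin(\pi\nu/6)}{\nu\cos(\pi\nu/2)}.\tag{16}$$

Taking $\nu$ imaginary shows that $1\le\hat\Lambda\le\Lambda_0$, where $\Lambda_0=1+2\pi/3\sqrt3=2.2092$. Fourier transformation of the derivative gives

$$h:=\hat\Lambda\tanh\xi=\tanh\xi+h_X,\qquad h_X=\frac8{\sqrt3}\arctan\left(\tan\frac\pi{12}\tanh\frac\xi2\right).\tag{17}$$

The bounded solution of Eq. (15) is $f=\tanh\xi-\mathcal L^{-1}h$. Since $S=(\mathcal L-\hat\Lambda)\tanh\xi$, it follows that $\int Sf=\int(S-h)\tanh\xi+\int h\mathcal L^{-1}h$. With a large cutoff on $p$,

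$$\frac G{N\gamma}={\rm const}-\frac\pi2\zeta+\Lambda_0\ln\zeta+\int_0^{\Lambda_0}\frac{d\mu(w)}{\zeta+w}.\tag{18}$$

Here $\mu$ is the spectral measure of the positive operator $W={\rm sech}^{1/2}\xi\;\hat\Lambda\;{\rm sech}^{1/2}\xi$ in the state $h\,{\rm sech}^{1/2}\xi$, with scalar products taken over $\xi>0$. The cutoff enters only the constant, which does not contribute at $\beta>0$. Inverting the transform gives

$$F(0,\eta)=1-c_1\eta+\frac4\pi\eta^2\int d\mu(w)\,U(\eta w),\tag{19}$$

where $c_1=2\Lambda_0/\sqrt\pi$ and $U(r)=1-\sqrt\pi\,rE(r)=2\int_0^\infty te^{-t^2-2rt}dt$. The slope $c_1$ agrees with $\Phi(0)$, found above by a different route.

The moments of $\mu$ are easiest to evaluate in the variable $\theta$ defined by $\sin\theta=\tanh\xi$, for which $d\theta={\rm sech}\,\xi\,d\xi$ and $\tan(\theta/2)=\tanh(\xi/2)$. The total mass is $\mu_0=\int_0^{\pi/2}h^2d\theta=\pi/4+4\pi/9+m_0$. The alternating series for $\arctan^2$ gives

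$$m_0=\int_0^{\pi/2}h_X^2\,d\theta=\tfrac{64}3(0.030815-0.000816+0.000031-\dots)=0.6406.\tag{20}$$

We can now prove Eq. (9). The integrand of Eq. (7) is positive, so $F_k\le e^{\max(0,-x)}\bar F_k$, where $\bar F_k$ is evaluated with $D=1$. Setting $D=1$ amounts to taking $\epsilon_r=0$ and replacing $\hat\Lambda$ by $\hat\Lambda-1$ and $h$ by $h_X$. Expanding Eq. (18) in $1/\zeta$ and inverting then gives

$$\bar F_k=\frac4{\sqrt\pi}\,\frac{m_{k-2}\,\eta^k}{\Gamma[(k-1)/2]},$$

where the moments of the modified measure obey $m_j\le m_0(\Lambda_0-1)^j$. Since $\Lambda_0-1<1.21$ and $4m_0/\sqrt\pi<1.21^2$, Eq. (9) follows.

Equation (19) also yields simple bounds. From $\arctan t\le t$ we have $h\le\sin\theta+1.238\tan(\theta/2)$. The first moment therefore satisfies $\mu_1\le\Lambda_0\int_0^{\pi/2}h^2\cos\theta\,d\theta\le1.082\Lambda_0<0.85\mu_0$. The function $U$ is decreasing and convex, with $U(0)=1$. By Jensen's inequality, for every $\eta$,

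$$1-c_1\eta+c_2\eta^2U(0.85\eta)\le F(0,\eta)\le1-c_1\eta+c_2\eta^2,\tag{21}$$

where $c_1=2.493$ and $c_2=4\mu_0/\pi=3.593$.

*Low-temperature limit:* For $\eta\gg1$ we need the leading nonanalytic term of $G$ at small $z$. Write $V=V_++V_-$ and $S=V_+-V_-$, with $V_\pm=(\zeta/2)e^{\pm\xi}$. For small $\zeta$ these are two distant exponential walls. We solve the one-wall problem with a difference equation, adapting the method of Gogolin, Mora, and Egger [8], and then compute the coupling between the walls.

We first locate the zeros of $\Lambda$. On ${\rm Re}\,\nu=\pm4$, and at large $|{\rm Im}\,\nu|$, we have $|\nu\cos(\pi\nu/2)|>(4/\sqrt3)|\sin(\pi\nu/6)|$. By Rouché's theorem, $\nu\cos(\pi\nu/2)\Lambda(\nu)$ has five zeros in $|{\rm Re}\,\nu|<4$. One is $\nu=0$. The others are the zeros of $\Lambda$, namely $\pm2$ and $\pm s$, where $s=2.16622$ is the known $s$ wave exponent of three fermions [16].

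For $-1<{\rm Re}\,\nu<0$, define

$$C(\nu)=\sqrt{\Lambda_0}\,\exp\left[\frac12\int_{-\infty}^\infty d\omega\,\ln\Lambda(i\omega)\cot\pi(\nu-i\omega)\right].\tag{22}$$

By the Plemelj formula, its boundary values obey $C(0)=1$ and $C(\nu-1)=\Lambda(\nu)C(\nu)$. This relation continues $C$ meromorphically.

The function $\hat\psi(\nu)=\pi C(\nu)/\sin\pi\nu$ then satisfies $\Lambda(\nu)\hat\psi(\nu)=-\hat\psi(\nu-1)$ and decays as $e^{-\pi|{\rm Im}\,\nu|}$. Its only poles in $-1\le{\rm Re}\,\nu\le5/2$ are simple ones at $-1$, $0$, $2$, and $s$, with unit residue at $0$. There is none at $\nu=1$, because the pole of $\Lambda$ makes $C(1)=0$. Define

$$\psi_\pm=\frac1{2\pi i}\int_{{\rm Re}\,\nu=1/2}d\nu\,\hat\psi(\nu)V_\pm^\nu .\tag{23}$$

Applying $\hat\Lambda$ and shifting the contour by one unit gives $(V_\pm+\hat\Lambda)\psi_\pm=V_\pm$. The poles show that $\psi_\pm=O(V_\pm^2)$ for small $V_\pm$ and $\psi_\pm=1+O(1/V_\pm)$ for large $V_\pm$.

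Take $f_t=\psi_+-\psi_-$ as a trial solution. Then $\mathcal Lf_t=S+\chi$, where

$$\chi=V_-\psi_+-V_+\psi_-=(\zeta/2)^2(\rho_+-\rho_-),\qquad\rho_\pm=\psi_\pm/V_\pm .$$

The exact solution is $f=f_t-\mathcal L^{-1}\chi$, so $\int Sf=\int(S-\chi)f_t+\int\chi\mathcal L^{-1}\chi$. From here on, integrals run over the whole line. Reflection symmetry and the one-wall equation give the identity

$$\frac G{N\gamma}=\int V_+\psi_+-\int V_-\psi_+^2-\int\psi_-\hat\Lambda\psi_++\Big(\frac\zeta2\Big)^4\int(\rho_+-\rho_-)\mathcal L^{-1}\rho_+.\tag{24}$$

We treat the four terms in the sector $|\arg\zeta|\le3\pi/8$. The first is a cutoff constant. The second is a constant times $\zeta^2$, because $V_+V_-=\zeta^2/4$. By Eq. (23), the third is

$$\frac1{2\pi i}\int_{{\rm Re}\,\nu=1/2}d\nu\,\hat\psi(\nu-1)\hat\psi(\nu)(\zeta/2)^{2\nu}.$$

Moving the contour to ${\rm Re}\,\nu=5/2$ collects simple poles at $1$, $2$, and $s$, and leaves a remainder $O(\zeta^5)$.

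For the fourth term, put $X=(V_++\hat\Lambda)^{-1}\rho_+$, so that $\mathcal L^{-1}\rho_+=X-\mathcal L^{-1}V_-X$. The integral becomes

$$\int\rho_+X-\int\rho_-X-\int V_-X\,\mathcal L^{-1}(\rho_+-\rho_-).$$

The first piece is analytic in $\zeta$ and independent of $|\zeta|$ by translation invariance, so it is a constant. The other two pieces are $O(\zeta)$, for the following reason.

In our sector ${\rm Re}\,\mathcal L\ge1+|V|\cos(3\pi/8)$, and similarly for $V_++\hat\Lambda$. Hence $|V|^{1/2}\mathcal L^{-1}\rho_\pm$ and $|V_+|^{1/2}X$ have uniformly bounded $L^2$ norms. So do $|V_\pm|^{-1/2}\rho_\pm$, by the asymptotics of $\psi_\pm$. Now $X=\hat\Lambda^{-1}(\rho_+-V_+X)$, and $1/\Lambda$ is bounded and analytic for $|{\rm Re}\,\nu|\le1/2$. The norm of $|V_+|^{-1/2}X$ is therefore bounded as well. It follows that

$$\big\||V_-|^{1/2}X\big\|=\tfrac12|\zeta|\,\big\||V_+|^{-1/2}X\big\|=O(\zeta),$$

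and the Cauchy-Schwarz inequality bounds both pieces by a constant times this norm.

Collecting the four terms, we obtain

$$\frac G{N\gamma}=P(\zeta^2)+\frac{\hat\psi(s-1)^2}{\Lambda'(s)}\Big(\frac\zeta2\Big)^{2s}+O(\zeta^5),\tag{25}$$

where $P$ is a quadratic polynomial. By Eq. (18), the inversion contour can be bent onto the rays $\arg z=\pm3\pi/4$. The polynomial drops out, and $z^s$ becomes $\beta^{-s-1}/\Gamma(-s)$. Therefore

$$F(0,\eta)=A\,\eta^{1-2s}+O(\eta^{-4}),\qquad A=\frac{4^{1-s}\,\hat\psi(s-1)^2}{\sqrt\pi\,\Lambda'(s)\,\Gamma(-s)}.\tag{26}$$

Two steps of the recurrence, together with Eq. (22), give

$$\hat\psi(s-1)^2=\frac{\pi^2\Lambda_0e^{2I}}{[\sin(\pi s)\Lambda(s-1)\Lambda(s-2)]^2},\qquad I=\int_0^\infty\frac{\sin(2\pi s)\ln\Lambda(i\omega)\,d\omega}{\cosh2\pi\omega-\cos2\pi s}.$$

With $I=0.2559$, $\Lambda(s-1)=-3.398$, $\Lambda(s-2)=2.250$, $\Lambda'(s)=-0.2024$, and $\Gamma(-s)=-2.687$, we find $A=0.515$. Equation (2) then gives

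$$L_3\simeq68.8\,KR_*^3\,(T/T_*)^{0.166},\qquad\epsilon_r=0,\quad T\ll T_*.\tag{27}$$

On cooling, the rate at threshold thus passes through a maximum and then decreases. Equation (1) would instead diverge as $T^{-3/2}$, and the Breit-Wigner term $F_0$ alone as $T^{-1}$.

*Comparison with experiment:* For the $^6$Li resonance at 543.3 G, we take $a_{\rm bg}\approx60a_0$, a width $\Delta\approx0.1$ G, and a differential moment $\mu_r=1.98\mu_B$ [1,17]. These give $R_*=\hbar^2/(ma_{\rm bg}\mu_r\Delta)\approx1.9\ \mu$m and $T_*\approx22$ nK.

Table I compares $F(0,\eta)$ with the van der Waals factor $1-1.079\,(T/3384\,\mu{\rm K})^{1/2}$ of Ref. [1]. That factor is a separate correction, of order $r_0/\lambda_T$, which lies outside our model. The correction derived here is the larger of the two below about 20 $\mu$K.

**Table I.** Reduction of the rate at threshold, from Eq. (21) with $T_*=22$ nK, at temperatures used in Refs. [1,17].

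| $T$ ($\mu$K) | $\eta$ | $F(0,\eta)$ | van der Waals factor [1] |
|---|---|---|---|
| 0.557 | 0.199 | 0.61–0.65 | 0.986 |
| 4.2 | 0.072 | 0.836–0.839 | 0.962 |
| 41 | 0.023 | 0.944 | 0.881 |
| 225 | 0.010 | 0.976 | 0.722 |

At all temperatures of Ref. [1], Eq. (9) guarantees that $F_0-F_1$ is within 0.005 of the exact $F$ for every $x\ge0$.

The correction affects the extraction of $K$. An unweighted fit of Eq. (1) to Eq. (11) over $x\ge0$, with the temperature and resonance field fixed, returns $K[1-2\eta\int_0^\infty e^{-x}\Phi\,dx]=K(1-2.39\eta)$ to first order. At 4.2 $\mu$K this shift is about twice the 8% uncertainty quoted in Ref. [1]. Correcting for it would steepen the reported decrease of $K$ with temperature. We have not refitted the spectra.

Our model does not explain the far-wing measurements of Ref. [17]. They find $L_3\propto T$, at rates well above Eq. (13).

*Discussion and conclusions:* We have obtained the recombination line shape of a narrow $s$ wave resonance without rate equations and without separating direct from indirect processes. It depends on the two-body parameters $\epsilon_r$ and $R_*$ and on the same single constant $K$ as the two-step formula. That formula is exact only as $T_*/T\to0$. Its leading correction scales as $(T_*/T)^{1/2}$ and still matters at $T\approx200\,T_*$. Width and exchange enter at the same order and must be kept together.

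The exponent in Eq. (27) is the one required by scale invariance in the $s$ wave sector [10,13,16]. What is new is its coefficient in terms of the high-temperature constant $K$, together with the crossover between the two regimes. The $T^{-0.227}$ law of a broad resonance [13] belongs to the $p$ wave sector. Near a narrow resonance, $p$ wave relaxation carries an extra factor of order $(r_0/R_*)^2$ at $T\lesssim T_*$, so we expect it to take over only far below $T_*$.

Less extreme resonances, with $R_*$ of a few hundred nanometers in light atoms, have $T_*$ near a microkelvin. There, a measurement of $K$ at $T\gg T_*$ would fix the entire crossover with no adjustable parameter.
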